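\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\sph}{{\mathbb S}}
\newcommand{\rp}{{\mathbb R\mathbb P}}
\newcommand{\rel}{{\mathbb R}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\geu}{g_{euc}}
\newcommand{\dm}{\,{\rm d}}
\newcommand{\eop}{\begin{flushright}///\end{flushright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\huge \bf A direct proof of quantitative rigidity for the Veronese embedding}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{quote}
{\bf Abstract:}
Lamm and Sch\"atzle proved that a conformally immersed projective plane in
$\rel^n$, $n\ge 4$, with Willmore energy at most $6\pi+\delta$ is close to the
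Veronese embedding after a M\"obius transformation, in the $W^{2,2}$-norm of
the immersion and in the $L^\infty$-norm of the conformal factor. We give a
short direct proof which needs no compactness theorem for immersions, no
regularity theory and no moving frames. It also gives the rate
$C\sqrt\delta$, with a constant independent of $n$.
\end{quote}
\vspace{1cm}

\section{Introduction}

Among closed surfaces in euclidean space, the round spheres are the only ones
for which the Willmore energy
\[
\W(f)=\frac14\int_\Sigma |H_f|^2\dm\mu_f
\]
takes its least value $4\pi$. De Lellis and M\"uller \cite{dm1}, \cite{dm2}
proved that in $\rel^3$ this characterization is stable. After a
normalization, both the $W^{2,2}$-distance to the round sphere and the
$L^\infty$-norm of the conformal factor are bounded by a multiple of
$(\W(f)-4\pi)^{1/2}$ when this quantity is small. Lamm and Sch\"atzle
\cite{ls14} obtained the same estimate in every codimension, and Bi and Zhou
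\cite{bz25} proved its analogue for the Clifford torus in $\sph^3$.

For projective planes in $\rel^n$, $n\ge4$, Li and Yau \cite{ly} found that the
least energy is $6\pi$ and that the minimizers are the M\"obius images of the
Veronese surface. The stability of this result is Theorem 2.1 of Lamm and
Sch\"atzle \cite{ls}. Their proof, which is the only one known to us, is by
contradiction and gives no rate. It extracts a limit of a minimizing sequence
with the compactness theorem of Kuwert and Li \cite{kl}, which rests on the
Hardy space estimates of M\"uller and \v{S}ver\'ak \cite{ms}. It then extends
the Li--Yau bound to this limit by approximation, excludes concentration of
curvature and proves strong convergence as in \cite{ks}. Finally it identifies
the limit by means of Simon's regularity theory \cite{simon} and the equality
case in \cite{ly}.

The main analytic difficulty in results of this type is to bound the conformal
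factor $u$. Usually one writes the right hand side of the Gau\ss\ equation
$-\Delta u=Ke^{2u}$ as a sum of Jacobians, using the Gau\ss\ map \cite{ms} or a
Coulomb frame \cite{helein}. A short version of the second method, with
constants independent of $n$, is given in Appendix B of \cite{mcf}. These
methods require the curvature to be locally small in $L^2$, so concentration
has to be excluded first. The estimate closest to the one we use is due to Bi
and Zhou \cite{bz25}, \cite{bz26}. They apply Wente's inequality \cite{wente}
to the frames $e^{-u}\partial_i f$ and bound the difference of two conformal
factors by the $W^{2,2}$-distance of the immersions, once a separate argument
has provided two-sided bounds for $u$.

The purpose of this note is to show that these preliminary steps become
unnecessary if one estimates the area density $\lambda_f=e^{2u}$ instead of its
logarithm. The density is a quadratic expression in $df$, and an integration
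over circles shows that any two conformal immersions satisfy
\begin{equation}\label{key}
\|\lambda_F-\lambda_G\|_{L^\infty}\le
C\,\|F-G\|_{W^{2,2}}\big(\|F\|_{W^{2,2}}+\|G\|_{W^{2,2}}\big).
\end{equation}
No smallness is assumed, and $C$ does not depend on the conformal factors. Now
let $F$ be a projective plane in $\sph^n$ with mean value zero and energy at
most $6\pi+\delta$. Let $X$ be its $W^{2,2}$-distance to a suitably rotated
Veronese embedding, and let $m$ be the $L^\infty$-distance of the two densities.
If one keeps the terms which are discarded in the argument of Li and Yau, one
finds $X^2\le C(\delta+m\sqrt\delta)$, while (\ref{key}) says that
$m\le C(X+X^2)$. For small $\delta$ these two inequalities give
$X+m\le C\sqrt\delta$.

The individual tools are classical. The normalization of the mean value is due
to Hersch \cite{hersch}, and its use for the Willmore energy to Li and Yau.
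Karpukhin, Nahon, Polterovich and Stern \cite{knps} used it to prove stability
of the related eigenvalue inequalities, also on $\rp^2$, in the $W^{-1,2}$-norm
of the area measure. The integration over circles behind (\ref{key}) is the one
in the proof of Wente's inequality by Brezis and Coron \cite{bc}. What we add
is the observation that, when applied to the density, it gives an estimate
which can be absorbed without any a priori bound.

In section 2 we state and prove the rigidity theorem. In the Appendix, which
uses nothing from section 2 except Definition \ref{def}, we prove (\ref{key}).
We take for granted only textbook facts, such as the spectrum of the round
sphere, Brouwer's theorem, Bochner's formula and the inequalities of Sobolev and
Wirtinger. The counterexamples in section 3 of \cite{ls} are independent of the
rigidity theorem and are not discussed here.

\section{Linear rigidity for the Veronese embedding}

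Let $E$ be the five-dimensional space of tracefree symmetric $3\times3$ matrices
with the inner product $M\cdot M'={\rm tr}(MM')$. The Veronese embedding of
$\rp^2=\sph^2/\{\pm1\}$ is
\[
V:\rp^2\to E,\qquad V(x)=\sqrt{\tfrac32}\,\big(xx^T-\tfrac13 I\big).
\]
One computes $V(x)\cdot V(x')=\frac32(x\cdot x')^2-\frac12$ and
$|dV(v)|^2=3|v|^2$. Hence $|V|=1$, and $g:=V^*\geu$ is the round metric of
curvature $\frac13$ and area $6\pi$. The Laplacian $\Delta$, the measure $\mu$
and all norms on $\rp^2$ refer to $g$. The eigenfunctions of $-\Delta$ are the
spherical harmonics of even degree $k$, with the eigenvalues
\begin{equation}\label{spec}
\tfrac13k(k+1)=0,\ 2,\ \tfrac{20}3,\ \ldots
\end{equation}
Those of degree two are the functions $x^TMx$ with $M\in E$. Thus the components
of $V$ span the eigenspace of the eigenvalue $2$.

Fix $x_0\in\sph^2$ and put $e=-V(x_0)$, so that $V\cdot e\le\frac12$. For
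$n\ge4$ we identify $E$ isometrically with
$\rel\times\rel^4\subset\rel\times\rel^n=\rel^{n+1}$ in such a way that
$e=(1,0)$. Stereographic projection from $e$ is the restriction to $\sph^n$ of
$P(t,y)=y/(1-t)$, and we let
\[
f_V:=P\circ V:\rp^2\to\rel^4\subset\rel^n .
\]
We work in the class of immersions introduced in \cite{kl}.

\begin{definition}\label{def}
Let $\Sigma$ be a closed surface, orientable or not, with a smooth metric $g$.
A map $f\in W^{2,2}(\Sigma,\rel^N)$ belongs to $W^{2,2}_{conf}(\Sigma,\rel^N)$
if $f^*\geu=e^{2u}g$ almost everywhere for some $u\in L^\infty(\Sigma)$. We call
$u$ the conformal factor and $\lambda_f:=e^{2u}=\frac12|df|^2$ the area density
of $f$.
\end{definition}

Such a map is Lipschitz, so it stays in the class when it is composed with a
M\"obius transformation which is finite on its image. By differentiating the
conformality relations one sees that $\Delta f$ is normal to the surface. We
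have $\Delta f=\lambda_fH_f$ and
\[
\W(f)=\frac14\int_\Sigma\frac{|\Delta f|^2}{\lambda_f}\dm\mu .
\]

\begin{theorem}\label{main}
There are constants $\delta_0>0$ and $C<\infty$, independent of $n$, with the
following property. If $n\ge4$, $0\le\delta<\delta_0$ and
$f\in W^{2,2}_{conf}(\rp^2,\rel^n)$ satisfies
\[
\W(f)\le6\pi+\delta,
\]
then there is a M\"obius transformation $\sigma$ of $\rel^n\cup\{\infty\}$,
finite on $f(\rp^2)$, with
\[
\|\sigma\circ f-f_V\|_{W^{2,2}(\rp^2,\rel^n)}+\|u-u_V\|_{L^\infty(\rp^2)}
\le C\sqrt\delta .
\]
Here $u$ is the conformal factor of $\sigma\circ f$ and $u_V$ is that of $f_V$.
\end{theorem}

This is Theorem 2.1 of \cite{ls}, with $C\sqrt\delta$ in place of an unspecified
modulus $\omega(\delta)$ and with one fixed model $f_V$. Scaling the background
metric changes only the constant $C$. Throughout this section $C$ denotes
constants which do not depend on $f$, $\delta$ or $n$.

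We need two elementary propositions. The first one combines the M\"obius
invariance of $\W$ (see \cite{chen}) with Hersch's lemma \cite{hersch},
\cite{ly}. We include the usual proofs to make clear that they apply in
$W^{2,2}_{conf}$. Maps into $\sph^n$ are regarded as maps into $\rel^{n+1}$.

\begin{proposition}\label{balance}
For every $f\in W^{2,2}_{conf}(\rp^2,\rel^n)$ there is a M\"obius transformation
$T$ of $\sph^n$ such that
$F:=T\circ(P|_{\sph^n})^{-1}\circ f\in W^{2,2}_{conf}(\rp^2,\rel^{n+1})$
satisfies
\[
\int_{\rp^2}F\dm\mu=0\qquad\mbox{and}\qquad\W(F)=\W(f).
\]
\end{proposition}
{\bf Proof:}\\
Let $F_0=(P|_{\sph^n})^{-1}\circ f$. The level sets of $F_0$ are null sets,
because $dF_0$ vanishes almost everywhere on each of them. For
$a\in\rel^{n+1}$, $|a|<1$, consider the M\"obius transformation
\[
T_a(z)=a+(1-|a|^2)\frac{z+a}{|z+a|^2}
\]
of $\sph^n$. If $a\to b\in\sph^n$, then $T_a(z)\to b$ for all $z\ne-b$. By
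dominated convergence the map $a\mapsto\frac1{6\pi}\int T_a\circ F_0\dm\mu$
extends continuously to the closed unit ball, and the extension is the identity
on the boundary. By Brouwer's theorem it has a zero $a$, and we let $T=T_a$.

The map $(P|_{\sph^n})^{-1}$ is the restriction of $z\mapsto e+2(z-e)/|z-e|^2$
to $\{0\}\times\rel^n$. So $F$ is obtained from $f$ by similarities and two
inversions whose centers do not lie on the surface being inverted. It is
therefore enough to compare a conformal immersion $h$ omitting the origin with
$\tilde h=h/|h|^2$. The chain rule gives
\[
\lambda_{\tilde h}=\frac{\lambda_h}{|h|^4},\qquad
\Delta\tilde h=\frac1{|h|^2}\,
\Theta\Big(\Delta h+4\lambda_h\frac{h^\perp}{|h|^2}\Big),\qquad
\Delta\log|h|^2=2\,\frac{h\cdot\Delta h}{|h|^2}
+4\lambda_h\frac{|h^\perp|^2}{|h|^4},
\]
where $\Theta v=v-2(h\cdot v)h/|h|^2$ is a reflection and $h^\perp$ is the
component of $h$ normal to the surface. As $\Delta h$ is normal, it follows that
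\[
\frac{|\Delta\tilde h|^2}{\lambda_{\tilde h}}
=\frac{|\Delta h|^2}{\lambda_h}+4\Delta\log|h|^2
\]
almost everywhere. The last term has integral zero since
$\log|h|^2\in W^{2,2}(\rp^2)$.
\eop

The second proposition is a quantitative form of the classical fact that, up to
isometries, $V$ is the only map of $\rp^2$ into a unit sphere by first
eigenfunctions (compare \cite{dw}). For linear maps $|\cdot|$ denotes the
operator norm.

\begin{proposition}\label{algebra}
For every linear map $L:E\to\rel^{n+1}$, $n\ge4$, there is a linear isometric
embedding $Q:E\to\rel^{n+1}$ with
\[
|L-Q|\le C\,\big\||LV|^2-1\big\|_{L^1}.
\]
\end{proposition}
{\bf Proof:}\\
Let $q$ be a quadratic form on $E$ with $q\circ V=0$. Every $M\in E$ is a linear
combination of $V(x_1),V(x_2),V(x_3)$, where $x_1,x_2,x_3$ is an orthonormal
eigenbasis of $M$. These three matrices have sum zero. Hence $q$ vanishes at
$V(x_1)$, at $V(x_2)$ and at $V(x_1)+V(x_2)$. It therefore vanishes on their
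span, which contains $M$, and so $q=0$.

This shows that $q\mapsto\|q\circ V\|_{L^1}$ is a norm on the finite-dimensional
space of quadratic forms on $E$. Choosing $q(M)=|LM|^2-|M|^2$ we get
\[
|L^TL-I|\le C\,\big\||LV|^2-1\big\|_{L^1}.
\]
Since $n+1\ge\dim E$, there is a polar decomposition $L=QS$ with $Q$ isometric
and $S=(L^TL)^{1/2}$. The eigenvalues of $S$ are nonnegative, so that
$|L-Q|=|S-I|\le|S^2-I|$.
\eop

\noindent{\bf Proof of Theorem \ref{main}:}\\
We take $\delta_0\le1$. Let $F$ be given by Proposition \ref{balance}, and put
\[
\lambda:=\lambda_F,\qquad\tau:=\Delta F+2\lambda F.
\]

\underline{Step 1:} The energy excess

From $|F|=1$ we get $F\cdot\Delta F=-|dF|^2=-2\lambda$. Thus $\tau\perp F$ and
$|\Delta F|^2=4\lambda^2+|\tau|^2$. Since $\int|F|^2\dm\mu=6\pi$, this gives
\begin{equation}\label{excess}
\W(f)-6\pi=\frac12\int_{\rp^2}\big(|dF|^2-2|F|^2\big)\dm\mu
+\frac14\int_{\rp^2}\frac{|\tau|^2}{\lambda}\dm\mu .
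\end{equation}
As $F$ has mean value zero, (\ref{spec}) allows us to write $F=LV+R$, where
$L:E\to\rel^{n+1}$ is linear and the expansion of $R$ involves only eigenvalues
$\nu\ge\frac{20}3$. The term $LV$ does not contribute to the first integral in
(\ref{excess}), and $\nu-2\ge\frac12(\nu+1)$ for $\nu\ge\frac{20}3$. Hence
\begin{equation}\label{gap}
\|R\|_{W^{1,2}}^2+\int_{\rp^2}\frac{|\tau|^2}{\lambda}\dm\mu
\le4\big(\W(f)-6\pi\big)\le4\delta .
\end{equation}

\underline{Step 2:} Closeness in $W^{1,2}$

By (\ref{gap}), the function $|LV|^2-1=|R|^2-2F\cdot R$ has $L^1$-norm at most
$C\sqrt\delta$. Proposition \ref{algebra} provides an isometric embedding $Q$
with $|L-Q|\le C\sqrt\delta$. After composing $T$ with an orthogonal map of
$\rel^{n+1}$, we may assume that $Q$ is the inclusion $E\subset\rel^{n+1}$. Let
\[
w:=F-V=(L-Q)V+R .
\]
Then $\lambda-1=\langle dV,dw\rangle+\frac12|dw|^2$, and we obtain
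\begin{equation}\label{first}
\|w\|_{W^{1,2}}+\|\lambda-1\|_{L^1}\le C\sqrt\delta .
\end{equation}

\underline{Step 3:} Closeness in $W^{2,2}$

The numbers $X:=\|w\|_{W^{2,2}}$ and $m:=\|\lambda-1\|_{L^\infty}$ are finite
because $F\in W^{2,2}_{conf}$. Since $\Delta V=-2V$, we have
\[
\Delta w=\tau-2(\lambda-1)F-2w .
\]
The estimates (\ref{gap}) and (\ref{first}) yield
\[
\|\tau\|_{L^2}^2\le4(1+m)\delta,\qquad
\|\lambda-1\|_{L^2}^2\le m\|\lambda-1\|_{L^1}\le Cm\sqrt\delta .
\]
Bochner's formula, applied to each component and extended to $W^{2,2}$ by
density, reads $\|\nabla^2w\|_{L^2}^2=\|\Delta w\|_{L^2}^2-\frac13\|dw\|_{L^2}^2$.
Using (\ref{first}) once more, and $\delta\le\sqrt\delta$, we conclude that
\[
X^2\le C\big(\delta+m\sqrt\delta\big).
\]
On the other hand, Theorem \ref{density} for the pair $F,V$ gives
$m\le C(X+X^2)$. Therefore
\[
X^2\le C\delta+C\sqrt\delta\,X+C\sqrt\delta\,X^2 .
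\]
The second term on the right is at most $C^2\delta+\frac14X^2$, and the third one
is at most $\frac14X^2$ if $\delta_0$ is small enough. Absorbing both, we arrive
at
\begin{equation}\label{second}
\|w\|_{W^{2,2}}\le C\sqrt\delta .
\end{equation}

\underline{Step 4:} Projection to $\rel^n$

We apply the scalar Sobolev inequalities to $w\cdot v$ for unit vectors $v$, and
to $|dw|$. By (\ref{second}) they give
$\|w\|_{L^\infty}+\|dw\|_{L^4}\le C\sqrt\delta$. Recall that
$V\cdot e\le\frac12$. For small $\delta_0$ both $F$ and $V$ therefore take their
values in the convex set $\{z:|z|\le1,\ z\cdot e\le\frac34\}$. In particular the
M\"obius transformation $\sigma:=P\circ T\circ(P|_{\sph^n})^{-1}$ is finite on
$f(\rp^2)$, and $\sigma\circ f=P\circ F$. On this convex set the first three
derivatives of $P(t,y)=y/(1-t)$ are bounded in operator norm independently of
$n$. The chain rule shows that
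\[
|\nabla^k(P\circ F-P\circ V)|\le C\big(|w|+|dw|+|dw|^2+|\nabla^2w|\big),
\qquad k=0,1,2,
\]
and hence $\|\sigma\circ f-f_V\|_{W^{2,2}}\le C\sqrt\delta$.

Finally, Theorem \ref{density} for the pair $\sigma\circ f,f_V$ gives
$\|e^{2u}-e^{2u_V}\|_{L^\infty}\le C\sqrt\delta$. Since
$e^{2u_V}=(1-V\cdot e)^{-2}\ge\frac14$, both densities are at least $\frac18$
when $\delta_0$ is small. Taking logarithms, we obtain
$\|u-u_V\|_{L^\infty}\le C\sqrt\delta$.
\eop

\begin{remark}
The theorem of Li and Yau was not assumed. The first inequality in (\ref{gap})
shows that $\W\ge6\pi$ on all of $W^{2,2}_{conf}(\rp^2,\rel^n)$. The case
$\delta=0$ of Theorem \ref{main} identifies the minimizers in this class and
shows that they are smooth.
\end{remark}

\bigskip
\noindent{\LARGE \bf Appendix}

\appendix
\section{Lipschitz dependence of the area density on the conformal immersion}

Here we prove the estimate (\ref{key}). The argument is local and works on any
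closed surface.

\begin{theorem}\label{density}
For every closed surface $\Sigma$ with a smooth metric $g$ there is a constant
$C=C(\Sigma,g)$ such that for all $N$ and all
$F,G\in W^{2,2}_{conf}(\Sigma,\rel^N)$
\[
\|\lambda_F-\lambda_G\|_{L^\infty(\Sigma)}\le
C\,\|F-G\|_{W^{2,2}(\Sigma)}
\big(\|F\|_{W^{2,2}(\Sigma)}+\|G\|_{W^{2,2}(\Sigma)}\big).
\]
\end{theorem}
{\bf Proof:}\\
We fix finitely many conformal parametrizations $B_3(0)\to\Sigma$ for which the
images of $B_1(0)$ cover $\Sigma$, and we work in one of them, with coordinates
$(x,y)$. There $g=\rho\,\geu$ with $\rho$ smooth and positive, and on $B_2(0)$
the Sobolev norms of the two metrics are equivalent. Conformality means that
\[
|F_x|^2=|F_y|^2=\rho\lambda_F=:\ell_F,\qquad F_x\cdot F_y=0,
\]
and likewise for $G$. Put $w=F-G$ and $\varphi=\ell_F-\ell_G$. It is enough to
bound $|\varphi(p)|$ at each Lebesgue point $p\in B_1(0)$ of $\varphi$. We let
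$B=B_1(p)\subset B_2(0)$ and move the origin of the coordinates to $p$.

As $DF\in W^{1,2}\cap L^\infty$ on $B$, we have $\ell_F\in W^{1,2}(B)$, and we
may differentiate the conformality relations:
\begin{equation}\label{grad}
\partial_x\ell_F=2F_y\cdot F_{xy},\qquad
\partial_y\ell_F=2F_x\cdot F_{xy}=-2F_y\cdot F_{xx}.
\end{equation}
In polar coordinates $r\partial_r=x\partial_x+y\partial_y$ and
$\partial_\theta=x\partial_y-y\partial_x$, so (\ref{grad}) gives
$r\partial_r\ell_F=2F_y\cdot\partial_\theta F_x$. Subtracting the same identity
for $G$, we get
\begin{equation}\label{radial}
r\partial_r\varphi=2w_y\cdot\partial_\theta F_x+2G_y\cdot\partial_\theta w_x .
\end{equation}

Let $a,b\in W^{1,2}(B,\rel^N)$. On almost every circle around the origin
$\partial_\theta b$ has integral zero. We may therefore subtract from $a$ its
mean value on the circle, and Wirtinger's inequality gives
\[
\Big|\int_0^{2\pi}a\cdot\partial_\theta b\dm\theta\Big|
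\le\Big(\int_0^{2\pi}|\partial_\theta a|^2\dm\theta\Big)^{1/2}
\Big(\int_0^{2\pi}|\partial_\theta b|^2\dm\theta\Big)^{1/2}.
\]
Since $|\partial_\theta a|\le r|Da|$ and $|\partial_\theta b|\le r|Db|$, the
Cauchy--Schwarz inequality in $r$ yields
\begin{equation}\label{circle}
\int_0^1\Big|\int_0^{2\pi}a\cdot\partial_\theta b\dm\theta\Big|\frac{{\rm d}r}{r}
\le\|Da\|_{L^2(B)}\|Db\|_{L^2(B)} .
\end{equation}

Because $\varphi\in W^{1,2}(B)$, the circular mean
$\bar\varphi(r)=\frac1{2\pi}\int_0^{2\pi}\varphi(r,\theta)\dm\theta$ is locally
absolutely continuous on $(0,1)$, and its derivative is the circular mean of
$\partial_r\varphi$. By (\ref{radial}) and (\ref{circle}),
\[
\int_0^1|\bar\varphi'(r)|\dm r\le
\frac1\pi\|D^2w\|_{L^2(B)}\big(\|D^2F\|_{L^2(B)}+\|D^2G\|_{L^2(B)}\big)=:\Lambda .
\]
The mean value of $\varphi$ over the disc of radius $s\le1$ around the origin is
a weighted average of $\bar\varphi$. So it differs from the mean value over $B$
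by at most $\Lambda$. We let $s\to0$ and use $\varphi=w_x\cdot(F_x+G_x)$ to
obtain
\[
|\varphi(p)|\le\Lambda+\frac1\pi\|\varphi\|_{L^1(B)}
\le\Lambda+\frac1\pi\|Dw\|_{L^2(B)}\big(\|DF\|_{L^2(B)}+\|DG\|_{L^2(B)}\big).
\]
This is the required bound.
\eop

\begin{remark}
Taking the divergence in (\ref{grad}) gives
$-\Delta\ell_F=2(F_{xx}\cdot F_{yy}-|F_{xy}|^2)$ with the euclidean Laplacian.
This is the conformal case of the classical identity behind the Theorema
Egregium. Its right hand side is already a sum of Jacobians of first derivatives
of $F$, which explains why no frame is needed. Theorem \ref{density} also
implies the convergence result for conformal factors in Theorem A.1 of
\cite{ls}, without the uniform $L^\infty$-bound assumed there.
\end{remark}

\end{document}
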